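\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}

\title{Conflict-free coloring of rectangles and unit disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two long-standing problems on conflict-free colorings of geometric hypergraphs. We prove that any $n$ axis-parallel rectangles have a conflict-free coloring with $O(\log n\log\log n)$ colors. This improves the bound $O(\log^2n)$ of Har-Peled and Smorodinsky and is optimal up to the factor $\log\log n$. We also determine how many colors a deterministic online algorithm needs for $n$ points with respect to unit disks or halfplanes. The answer is $\Theta(\sqrt n)$, although $O(\log n)$ colors are known to suffice with randomization. The upper bound extends to all hypergraphs of bounded degeneracy.
\end{abstract}

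{\bf MSC classes:} 05C15, 05C65, 52C45, 68W27.

\section{Introduction and definitions}

Let $H=(V,E)$ be a finite hypergraph. For $S\subseteq V$, the sets $e\cap S$ with $e\in E$ are the {\em traces} on $S$. A coloring of $V$ is {\em conflict-free} if every non-empty edge has a {\em unique color}, that is, a color appearing on exactly one of its vertices. We write $\chi_{CF}(H)$ for the least number of colors in such a coloring.

Geometry provides two kinds of examples. We may color a finite set of {\em points} with respect to a family of ranges, and then the edges are the subsets cut out by the ranges. Or we may color a finite family of {\em regions}, and then each point of the plane defines an edge, consisting of the regions that contain it. For unit disks the two problems are equivalent, as one sees by passing to the centers.

The notion goes back to Even, Lotker, Ron, and Smorodinsky~\cite{ELRS}. In their model the regions are the ranges of antennas and the colors are frequencies. They showed that $n$ disks can be colored with $O(\log n)$ colors, and that this is best possible. The subsequent development is surveyed by Smorodinsky~\cite{survey}.

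In the {\em online} problem the vertices arrive one at a time. At each arrival the algorithm learns the traces on the vertices present and gives the new vertex a permanent color. The coloring must be conflict-free for these traces at all times. Chen et al.~\cite{online} introduced this problem. They gave a deterministic algorithm with $O(\log^2n)$ colors for points on a line with respect to intervals, and showed that disks of arbitrary radii may require $n$ colors. For halfplanes and unit disks, Chen, Kaplan, and Sharir~\cite{CKS} and Bar-Noy, Cheilaris, Olonetsky, and Smorodinsky~\cite{BCOS} found {\em randomized} algorithms that use $O(\log n)$ colors with high probability on every fixed input. The latter authors also obtained $O(\log n)$ deterministically when $O(n)$ recolorings are allowed. It was left open whether few colors suffice with neither randomness nor recoloring. To our knowledge no lower bound beyond the offline $\Omega(\log n)$ was known.

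Our first theorem settles this question. Let $\chi_{on}(\mathcal R,n)$ be the least number of colors with which a deterministic online algorithm can color every sequence of $n$ points with respect to the ranges in $\mathcal R$.

\begin{teo}\label{online}
Let $\mathcal R$ be the family of all halfplanes, or of all unit disks, or more generally of all translates of a fixed planar convex body that is not a polygon. Then
\[\sqrt{2n}-\tfrac12\le\chi_{on}(\mathcal R,n)=O(\sqrt n).\]
\end{teo}

Polygons have to be excluded, since polylogarithmically many colors suffice for them (see Section~\ref{sec:remarks}).

The upper bound uses little geometry. In a sequence $u_1,\dots,u_s$ of distinct vertices, call a pair $i<j$ {\em tight} if $\{u_i,u_j\}$ is a trace on $\{u_1,\dots,u_j\}$. Following~\cite{BCOS}, a hypergraph is {\em $k$-degenerate} if every such sequence has at most $ks$ tight pairs. The randomized algorithm of~\cite{BCOS} colors these hypergraphs with $O(k\log n)$ colors. We prove a deterministic counterpart.

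\begin{teo}\label{degenerate}
For every positive integer $k$ there is a deterministic online algorithm that gives a conflict-free coloring of every $k$-degenerate hypergraph on $n$ vertices with $O(k^{3/2}\sqrt n)$ colors.
\end{teo}

Halfplanes define $6$-degenerate hypergraphs, so the dependence on $n$ is optimal.

Our last result concerns the offline coloring of axis-parallel rectangles. Let $\chi_{rect}(n)$ be the largest value of $\chi_{CF}$ for a family of $n$ such rectangles. Har-Peled and Smorodinsky~\cite{HS} proved $\chi_{rect}(n)=O(\log^2n)$, see also~\cite{Sm07}. The known lower bound is $\Omega(\log n)$, and closing the gap is Problem~1 in~\cite{survey}.

There were reasons to expect the upper bound to be the truth. The standard method loses a factor $\log n$ over the ordinary chromatic number, and Pach and Tardos~\cite{PT10} showed that for rectangles the latter can be $\Omega(\log n)$. Moreover, the same gap arose for closed neighborhoods in graphs~\cite{PT09}, where Glebov, Szab\'o, and Tardos~\cite{GST} proved that the right order is $\log^2n$. For rectangles the answer lies at the other end.

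\begin{teo}\label{rect}
\[\chi_{rect}(n)=O(\log n\log\log n).\]
\end{teo}

We do not know whether the factor $\log\log n$ is necessary.

Theorems~\ref{online} and~\ref{degenerate} are proved in Section~\ref{sec:online}, and Theorem~\ref{rect} in Section~\ref{sec:rect}. The two sections can be read independently. We make no effort to optimize constants.

{\bf Notation.} Logarithms are binary and $[n]=\{1,\dots,n\}$. A {\em convex body} is a compact convex set with non-empty interior. A labeling by integers is {\em unique-maximum} if the largest label in each non-empty edge occurs there only once.

\section{Deterministic online coloring}\label{sec:online}

\subsection{Upper bounds}

Our algorithm keeps all colors in an edge distinct as long as the edge is small. When the edge becomes large, the algorithm chooses a few of its vertices in hindsight and stops using their colors. The first lemma says how to choose them.

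\begin{lem}\label{separate}
Let $S$ be a set of at least $4k+2$ vertices in a $k$-degenerate hypergraph. There is a set $Q\subset S$ of size $4k$ such that at most half of the pairs in $S$ lie in an edge disjoint from $Q$.
\end{lem}

\begin{proof}
A two-element trace on a set $U$ is tight in every ordering of $U$. So if $|U|=4k+2$, at most $k(4k+2)<\frac12\binom{4k+2}2$ of the pairs in $U$ are traces on $U$.

Choose such a set $U\subseteq S$ and a pair $\{y,z\}\subset U$ uniformly at random, and put $Q=U\setminus\{y,z\}$. With probability less than $1/2$ some edge contains $y$ and $z$ and avoids $Q$. Hence for some $Q$ this holds for less than half of the pairs in $S\setminus Q$. It never holds for a pair meeting $Q$.
\end{proof}

We now prove Theorem~\ref{degenerate}. We may assume that $n$ is known in advance: otherwise we cut the input into blocks of lengths $1,2,4,\dots$ and use new colors for each block. We may also assume $k\le n$. Set
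\[\ell=\lceil4\sqrt{kn}\rceil+1\ge4k+1.\]
The algorithm maintains a growing set $W$ of vertices, initially empty. An edge is {\em open} if it avoids $W$.

\begin{tabbing}
\quad\=\qquad\=\kill
\>{\bf\underline{Algorithm Reserve}} (one step, for a new vertex $x$)\\
\>Let $N(x)$ be the set of earlier vertices sharing an open edge with $x$.\\
\>{\bf if} $|N(x)|>6k\ell$ {\bf then}\\
\>\>call $x$ {\em exceptional}, give it a private color, and add it to $W$\\
\>{\bf else}\\
\>\>give $x$ the first ordinary color that does not appear on $N(x)\cup W$.\\
\>{\bf while} some open edge contains more than $\ell$ of the vertices present {\bf do}\\
\>\>let $S$ be the set of these vertices, and add the set $Q$ of Lemma~\ref{separate} to $W$.
\end{tabbing}

A private color is used for one vertex only. Note that between two steps every open edge contains at most $\ell$ vertices.

We first check that the coloring is conflict-free. An open edge has always been open, so its vertices have distinct colors. For any other edge, consider the first moment at which one of its vertices, say $w$, enters $W$. If $w$ is exceptional, its color is private. Otherwise the edge was open just before, so the color of $w$ is unique in it at that moment, and no later vertex receives this color.

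\begin{lem}\label{reserve}
At the end $|W|\le97k^2n/\ell$.
\end{lem}

\begin{proof}
We bound the set $X$ of exceptional vertices by the sampling method of Clarkson and Shor~\cite{CS}. Keep all of $X$, keep each other vertex independently with probability $1/\ell$, and list the kept vertices in their order of arrival.

Let $x\in X$ and $y\in N(x)$. Some edge containing both was open when $x$ arrived. It contains at most $\ell$ vertices earlier than $x$, none of them exceptional. With probability at least $\frac1\ell(1-\frac1\ell)^{\ell-1}\ge\frac1{3\ell}$ the only one of these that is kept is $y$, and then $y$ and $x$ form a tight pair. Taking expectations in the definition of degeneracy gives
\[|X|\cdot\frac{6k\ell}{3\ell}\le k\left(|X|+\frac n\ell\right),\]
so $|X|\le n/\ell$.

Call two non-exceptional vertices {\em linked} while both are present and share an open edge. If $y$ is ever linked to a later vertex $x$, then $y\in N(x)$. So at most $6k\ell n$ pairs are ever linked, and a pair that ceases to be linked is never linked again. At the start of an iteration of the {\bf while}-loop all pairs in $S$ are linked. By Lemma~\ref{separate} the iteration unlinks at least $\frac12\binom{\ell+1}2\ge\ell^2/4$ of them. Thus there are at most $24kn/\ell$ iterations, and each adds $4k$ vertices to $W$.
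\end{proof}

The algorithm uses at most $6k\ell+|W|+1=O(k^{3/2}\sqrt n)$ colors, which proves Theorem~\ref{degenerate}.

To apply it we need the degeneracy of our geometric hypergraphs. For halfplanes a constant bound is in~\cite{BCOS}. The following argument also covers translates. It uses the ABA-free property studied by Keszegh and P\'alv\"olgyi~\cite{KP}. Call a planar set {\em upward closed} if with each point it contains the vertical ray above that point.

\begin{lem}\label{aba}
Let $\mathcal R$ consist of all upward closed halfplanes, or of all translates of one upward closed convex set. Then $\mathcal R$ defines a $3$-degenerate hypergraph on every finite point set.
\end{lem}

\begin{proof}
Order the points from left to right, breaking ties arbitrarily. We claim that there are no points $p<q<r$ and ranges $A,B\in\mathcal R$ with $p,r\in A\setminus B$ and $q\in B\setminus A$.

For halfplanes, $A\setminus B$ is convex, so it contains a point $w$ on the vertical line through $q$. Since $q\notin A$, the point $q$ is below $w$. Then $q\in B$ gives $w\in B$, a contradiction.

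For translates, write $B=A+v$. By symmetry we may assume that the first coordinate of $v$ is non-negative. The segment from $q-v$ to $r$ lies in $A$ and contains a point $w$ on the vertical line through $q$. Again $q$ is below $w$. The point $w'=(q-v)+r-w$ is on the same segment, and $r-v=w'+(w-q)$ is above $w'$. Hence $r-v\in A$, that is, $r\in B$. This contradiction proves the claim.

Now add the points of a sequence one by one. Call a point $y$ {\em exposed} if $\{y\}$ is a trace on the points present. A point that stops being exposed is never exposed again. If a new point $x$ forms a tight pair with $y$, then $y$ was exposed before $x$ arrived. By the claim, of all such $y$ on one side of $x$ only the outermost can remain exposed. So a sequence of length $s$ has at most $2s+s$ tight pairs.
\end{proof}

Degeneracy is subadditive when we take the union of edge sets, and deleting edges does not increase it. In particular, halfplanes define $6$-degenerate hypergraphs, and the upper bound in Theorem~\ref{online} follows for them.

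For the translates of a convex body $C$ we use a grid, as was done for unit disks in~\cite{CKS}. For a vector $d\ne0$ put
\[C_d=C+\{\lambda d:\lambda\ge0\},\qquad U_d=(\operatorname{int}C)-d.\]
The sets $C$ and $C_d$ agree on $U_d$. Indeed, a point $p\in C_d\cap U_d$ lies on a segment from a point of $C$ to $p+d\in C$. The open sets $U_d$ cover $C$. By compactness there are $d_1,\dots,d_h$ and $\eta>0$ such that every set of diameter at most $\eta$ that meets $C$ lies in some $U_{d_i}$.

Partition the plane into grid squares of diameter $\eta$. On one square, each translate of $C$ that meets it agrees with a translate of some $C_{d_i}$. By Lemma~\ref{aba}, applied after a rotation, the hypergraph within a square is $3h$-degenerate. We run the algorithm separately in each square. A constant number of disjoint palettes, assigned periodically, ensures that no translate of $C$ meets two squares with the same palette. This completes the proof of the upper bound in Theorem~\ref{online}.

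\subsection{Lower bounds}

The adversary must present a point before seeing its color. The next lemma shows that it can nevertheless decide {\em afterwards} where the point belongs in a chain of edges.

\begin{lem}\label{sort}
Let $\mathcal R$ be as in Theorem~\ref{online}. One can produce distinct points $p_1,\dots,p_n$ one at a time so that the following holds. Each $p_t$ receives an arbitrary label $a_t\in[n]$ after it is produced, and at the end, for every $j\in[n]$, some range of $\mathcal R$ contains exactly those $p_t$ with $a_t\ge j$.
\end{lem}

\begin{proof}
A boundary point of a convex set is {\em smooth} if the supporting line through it is unique. A convex body is the intersection of its supporting halfplanes at smooth points~\cite[Theorem 18.8]{Ro}. So if it is not a polygon, its smooth points have infinitely many different normals. Hence, for each of our families, there are $C_1,\dots,C_n\in\mathcal R$ that have the origin as a smooth boundary point, with inner unit normals $\nu_1,\dots,\nu_n$ at angles
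\[\theta_1<\dots<\theta_n<\theta_{n+1}:=\theta_1+\pi/2.\]
Choose $\psi_i\in(\theta_i,\theta_{i+1})$ and let $u_i$ be the unit vector at angle $\psi_i-\pi/2$. Then $\langle u_i,\nu_j\rangle=\sin(\psi_i-\theta_j)$ is positive for $i\ge j$ and negative for $i<j$. In the first case the ray from the origin in direction $u_i$ meets the interior of $C_j$, by smoothness. So there is $0<\delta<1$ such that, whenever $|v-u_i|\le\delta$ and $0<\lambda\le\delta$,
\begin{equation}\label{cone}
\lambda v\in C_j\iff i\ge j.
\end{equation}

Put $\varepsilon=\delta/2$. Start with any $p_1$ and set
\[p_{t+1}=p_t-\varepsilon^tu_{a_t}\qquad(1\le t\le n).\]
Since $\varepsilon+\varepsilon^2+\cdots\le\delta$, for $s>t$ we have $p_t-p_s=\varepsilon^tv$ with $|v-u_{a_t}|\le\delta$. In particular the points are distinct. Taking $s=n+1$, we see from~\eqref{cone} that $p_t\in C_j+p_{n+1}$ if and only if $a_t\ge j$.
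\end{proof}

We can now finish the proof of Theorem~\ref{online}. Feed these points to an online algorithm, and set $a_t=i$ if $p_t$ is the $i$th point to receive its color. Suppose that $K$ colors are used and that the largest color class has size $\mu$.

For $j\le\mu$ the $j$th range of Lemma~\ref{sort} is non-empty. A color class of size $s$ has exactly $\max(s-j+1,0)$ points in it. As this range has a unique color, some class has size exactly $j$. Thus all of $1,\dots,\mu$ occur as sizes of color classes, so $K\ge\mu$ and
\[n\le(1+\dots+\mu)+(K-\mu)\mu\le\binom{K+1}2.\]
This gives $K\ge\sqrt{2n}-\frac12$. \hfill$\Box$

\section{Coloring rectangles with few colors}\label{sec:rect}

In this section we prove Theorem~\ref{rect}. We work on a finite integer grid. A rectangle is the product of an interval of {\em columns} and an interval of {\em rows}, and only grid points are considered.

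Suppose that the columns are divided into $m\ge2$ intervals, called {\em slabs}, and let $\mathcal F$ be a family of rectangles, each meeting at least two slabs. A point covered by $\mathcal F$ is {\em marginal} if it lies in the first or the last slab of every rectangle of $\mathcal F$ that contains it. The main step is to serve the marginal points with a number of colors that does not depend on $|\mathcal F|$.

\begin{lem}\label{marginal}
If every row meets at most $m^4$ rectangles of $\mathcal F$, then $\mathcal F$ can be colored with $O(\log m)$ colors so that there is a unique color at every marginal point.
\end{lem}

We need two tools. The first is the list coloring theorem of Cheilaris, Smorodinsky, and Sulovsk\'y, whose short proof we recall.

\begin{lem}[\cite{CSS}]\label{lists}
Suppose that every vertex set $S$ of a hypergraph has a $9$-coloring in which no trace on $S$ of size at least two is monochromatic. If the vertices have lists $\Lambda_v$ of integers with $\sum_v(8/9)^{|\Lambda_v|}<1$, then there is a unique-maximum labeling from these lists.
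\end{lem}

\begin{proof}
Go through the labels in increasing order. An unlabeled vertex with $i$ labels left in its list has weight $(8/9)^i$. At label $c$, take the $9$-coloring of the unlabeled vertices whose lists contain $c$, and give $c$ to its heaviest class. The total weight of the unlabeled vertices does not increase. So no weight reaches $1$, and every vertex gets a label. If two vertices of an edge get label $c$, then the edge has a vertex in another class of this $9$-coloring, and that vertex gets a larger label.
\end{proof}

The second tool produces unique-maximum words while leaving almost complete freedom in the choice of each letter. Its proof is in the spirit of the weight arguments for searching with lies~\cite{RMKWS}.

\begin{lem}\label{offer}
There is a constant $c_0$ such that for integers $T\ge2$ and $K\ge c_0\log T$ there is a rule that {\em offers} a subset of $[K]$ after every word, with the following properties. Call a word {\em legal} if each of its letters was offered after the preceding prefix.
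\begin{itemize}
\item[$(i)$] After a legal word of length at most $T$, at least $0.99K$ letters are offered.
\item[$(ii)$] In every non-empty block of consecutive letters of a legal word, the largest letter occurs once.
\end{itemize}
\end{lem}

\begin{proof}
For a word, let $A$ be the set of the maxima of its non-empty suffixes. Appending a letter $c\notin A$ preserves $(ii)$ and replaces $A$ by $\{c\}\cup\{a\in A:a>c\}$. Define
\[w_j=2^{\,j+400|A\cap[j,K]|},\qquad S_c=2^{K+1}+\sum_{j=1}^cw_j,\qquad D=2^{401}.\]
We offer $c$ if $c\notin A$ and $Dw_c\le S_{c-1}$.

Suppose that an offered letter $c$ is appended. The weights $w_j$ with $j>c$ do not change. For $j\le c$ the new weight is $2^{j-c+400}w_c$, and these sum to less than $Dw_c\le S_{c-1}$. So $S_K$ grows by at most $2^{K+1}$. For the empty word $S_K<2\cdot2^{K+1}$. Hence every legal word of length at most $T$ satisfies
\[S_K\le(T+2)2^{K+1}=(T+2)S_0.\]

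From $w_1\le S_K$ we get $|A|\le(K+\log(T+2))/400$. If $c\notin A$ is not offered, then $S_c>(1+1/D)S_{c-1}$. This can happen for at most $D\log(T+2)$ values of $c$. For large $c_0$ the two bounds add up to at most $0.01K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{marginal}]
Put $T=m^4$, and let $K$ be a sufficiently large constant multiple of $\lceil\log m\rceil$. A color will consist of a label in $[K]$ and two bits.

\medskip
{\em Batches.} We define sets of rows $\emptyset=P_0\subset P_1\subset\cdots$. A {\em gap} of $P_i$ is a maximal interval of rows disjoint from $P_i$. We obtain $P_{i+1}$ from $P_i$ by adding one row from each gap, together with the top and bottom rows of all rectangles that meet $P_i$. Eventually all rows are taken. The {\em layer} of a rectangle is the least $i$ for which it meets $P_i$.

A rectangle of layer $i+1$ lies within a gap $Y$ of $P_i$. The rectangles of layer $i+1$ within $Y$ form a {\em batch}. A rectangle that meets both $P_i$ and $Y$ meets one of the two rows adjacent to $Y$, and at most one of its top and bottom rows is in $Y$. Therefore $|P_{i+1}\cap Y|\le2T+1$, and the batch has at most $T(2T+1)\le3T^2$ members.

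We color the odd and the even layers with disjoint palettes. A marginal point is marginal for each of these two subfamilies that covers it, so from now on we consider only one of them. The {\em ancestors} of the batch above are the rectangles of smaller layer that meet $Y$. Their layer is at most $i-1$, so their top and bottom rows are in $P_i$. Consequently,
\begin{equation}\label{span}
\text{every ancestor of the batch meets all rows of $Y$.}
\end{equation}

\medskip
{\em Teams.} Each slab $\sigma$ has two {\em teams}: the rectangles whose first slab is $\sigma$, and those whose last slab is $\sigma$. We order each team by how far its members reach into $\sigma$, the farthest first, breaking ties arbitrarily. The members containing a point of $\sigma$ then form an initial segment of the members meeting its row.

A member of a team $\Gamma$ is {\em active in $\Gamma$} if it precedes all ancestors of its batch that belong to $\Gamma$. By~\eqref{span}, the first member of $\Gamma$ that meets a given row is active. So if some member of $\Gamma$ contains a point of $\sigma$, then an active member contains it too.

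List, in the order of $\Gamma$, the active members that meet a row $y$. Larger layers come first, and $y$ meets at most one batch of each layer. So the list has the form
\begin{equation}\label{pieces}
E_t\,E_{t-1}\cdots E_1,\qquad t\le T,
\end{equation}
where the non-empty {\em pieces} $E_j$ come from different batches and $E_1$ has the smallest layer. If $E_j$ comes from the batch $B$, then by~\eqref{span} the part $E_{j-1}\cdots E_1$ consists exactly of the ancestors of $B$ that are active in $\Gamma$. This part depends on $B$ and $\Gamma$, but not on $y$.

To each of the $2m$ teams we assign a set $Q_\Gamma\subseteq[K]$ so that, for any four teams, each of the $16$ cells of their Venn diagram has at least $K/20$ elements. Independent uniformly random sets have this property with positive probability. Indeed, by the Chernoff bound each of the $O(m^4)$ conditions fails with probability $e^{-\Omega(K)}$.

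\medskip
{\em Labels.} We label the batches in increasing order of layer. We maintain that in every list~\eqref{pieces}, the largest labels $c_1,c_2,\dots$ of the already labeled pieces $E_1,E_2,\dots$ form a legal word in the sense of Lemma~\ref{offer}. When we reach a batch $B$, its ancestors thus determine a legal word for each team $\Gamma$. Let $O_\Gamma$ be the set offered after this word.

For $R\in B$ consider the four teams of its first and last slab. Let $\Lambda_R$ be the set of labels $c$ such that, for each of these four teams $\Gamma$,
\[c\in Q_\Gamma\cap O_\Gamma\ \text{ if $R$ is an active member of $\Gamma$,}\qquad c\notin Q_\Gamma\ \text{ otherwise.}\]
As $R$ belongs to two teams, $|\Lambda_R|\ge0.05K-0.02K=0.03K$. Any choice of labels from these lists keeps all words legal.

Consider the hypergraph on $B$ whose edges are the initial segments of the pieces coming from $B$, for all teams and rows. For $S\subseteq B$, form a graph $G_S$ on $S$ by joining the first two elements of $S$ in each such piece. If a team has $s$ members in $S$, then its pieces have at most $2s$ different non-empty intersections with $S$, since $s$ intervals of rows have $2s$ ends. Hence $G_S$ has at most $4|S|$ edges. The subgraph of $G_S$ induced by $S'\subseteq S$ is contained in $G_{S'}$, so it has a vertex of degree at most $8$. Thus $G_S$ has a proper $9$-coloring, and in it no trace on $S$ of size at least two is monochromatic.

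By the choice of $K$ we have $3T^2(8/9)^{0.03K}<1$. So Lemma~\ref{lists} gives labels from the lists $\Lambda_R$ such that every non-empty initial segment of a piece from $B$ has a unique largest label.

\medskip
{\em Bits.} The first bit of a rectangle $R$ refers to its team at its first slab, and the second bit to its team at its last slab. Let $\Gamma$ be one of these teams. Among the ancestors that are active in $\Gamma$ and whose label is at least that of $R$, take the first in the order of $\Gamma$. We give $R$ the opposite of the bit that this ancestor has for $\Gamma$. If there is no such ancestor, the bit is $0$.

\medskip
{\em Verification.} Let $p$ be a marginal point in the slab $\sigma$, and choose a team $\Gamma$ of $\sigma$ with a member containing $p$. The active members of $\Gamma$ that contain $p$ form a non-empty initial segment
\[E=E_t\cdots E_{j+1}E'_j\]
of the list~\eqref{pieces} for the row of $p$. Here $E'_j$ is a non-empty initial segment of $E_j$. The labels in $E$ belong to $Q_\Gamma$. Every other rectangle containing $p$ has $\sigma$ as its first or last slab, so its label is outside $Q_\Gamma$. It therefore suffices to find a unique color in $E$.

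Let $c$ be the largest label in $E$. It occurs at most once in each of $E_t,\dots,E_{j+1},E'_j$. By Lemma~\ref{offer}$(ii)$ it occurs in at most one of the complete pieces $E_t,\dots,E_{j+1}$. So either $c$ occurs once in $E$ and we are done, or it occurs on one rectangle $R$ of a complete piece and on one rectangle $R'\in E'_j$. In the second case $R'$ is the first active ancestor of the batch of $R$ with label at least $c$. Then $R$ and $R'$ have different bits for $\Gamma$, and both have unique colors.

The two parities together use at most $8K=O(\log m)$ colors.
\end{proof}

It remains to apply Lemma~\ref{marginal} at $O(\log\log n)$ scales. At each scale we spend $O(\log n)$ colors and make the uncolored family thin enough for the next one.

\begin{proof}[Proof of Theorem~\ref{rect}]
The vertical sides of $n$ rectangles divide the horizontal axis into at most $4n+1$ points and open intervals. Replace each of these by two consecutive columns, and define the rows in the same way. This does not change the hypergraph. Now every rectangle meets at least two columns, and we may number the columns within $[0,2^L)$, where $L=O(\log n)$ is a power of two and $2^L\ge n$.

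The {\em level} of a rectangle is the least $i$ such that its columns lie in a dyadic interval $[b2^i,(b+1)2^i)$. It is between $1$ and $L$. Let $s\le L$ be a power of two, let $0\le a<L$ be a multiple of $s$, and let $X$ be a dyadic interval of length $2^{a+s}$. The rectangles with columns in $X$ and level in $(a,a+s]$ form an {\em $s$-group}. The $s$-groups partition the family, and for $s<L$ each of them is contained in a $2s$-group. Rectangles from different groups with the same $s$ and $a$ are disjoint.

We proceed in phases $s=L,L/2,\dots,1$. At the start of phase $s$, every row will meet at most $2^{4s}$ uncolored rectangles of each $s$-group. This is clear for $s=L$.

In phase $s$, consider the uncolored rectangles of an $s$-group. Divide $X$ into $m=2^s$ slabs of length $2^a$. Each of the rectangles meets at least two slabs, because its level exceeds $a$. Classify the rectangles by their first and last slab. From each class choose a minimal subfamily that meets the same rows as the whole class, and call its members {\em representatives}. Of three intervals with a common element, one lies in the union of the other two. So every row meets at most
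\[2\binom m2<m^2=2^{4(s/2)}\]
representatives of the group. We leave the representatives uncolored, which establishes the condition for the next phase.

The other rectangles are colored by Lemma~\ref{marginal} with $O(s)$ colors. If one of them contains a point strictly between its first and last slab, then so does a representative of its class. Hence a point covered by these rectangles but by no representative is marginal, and has a unique color among them.

After phase $1$ every row meets fewer than four uncolored rectangles of each $1$-group. As interval graphs are perfect, four colors suffice to give different colors to any two of them that share a row. We call this the final phase.

In each phase we use a new palette for each value of $a$, shared by all groups with that value. To see that the coloring is conflict-free, take a covered point $p$. Among the rectangles containing $p$ choose one that is colored in the latest phase, and consider its group in that phase. If this is the final phase, the chosen rectangle has a unique color at $p$ within its group. Otherwise no representative of the group contains $p$, and again the group provides a unique color at $p$. The other groups using the same palette do not cover $p$.

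The total number of colors is at most
\[4L+\sum_{s\in\{1,2,4,\dots,L\}}\frac Ls\cdot O(s)=O(L\log L)=O(\log n\log\log n).\qedhere\]
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{Polygons.}
Chen, Kaplan, and Sharir~\cite{CKS} gave a deterministic online algorithm with $O(\log^3n)$ colors for points with respect to axis-parallel rectangles of nearly equal size, in particular unit squares. By an affine map it applies to the translates of a convex wedge, for points in a fixed bounded region.

Let $C$ be a convex polygon with $v$ vertices. On a sufficiently small grid square, each translate of $C$ that meets the square agrees with a translate of one of the $v$ wedges at its vertices. Coloring each point with the $v$-tuple of its colors for these wedges gives a conflict-free coloring with $O(\log^{3v}n)$ colors. Together with Theorem~\ref{online} this is a dichotomy. For the translates of a planar convex body, $\chi_{on}$ is at most polylogarithmic if the body is a polygon, and is $\Theta(\sqrt n)$ otherwise.

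\paragraph{Unique-maximum colorings.}
Most algorithms in this area produce unique-maximum colorings. For the ranges of Theorem~\ref{online} no deterministic online algorithm of this kind can save even one color. Indeed, suppose that its colors lie in $[n]$, and give the label $n+1-c$ to the points of color $c$ in Lemma~\ref{sort}. Then the points of color at most $c$ form an edge, so no color $c$ is used twice.

\paragraph{Open problems.}
The main question left open is the exact order of $\chi_{rect}(n)$, which now lies between $\log n$ and $\log n\log\log n$. Our proof uses separate colors in different phases, and we do not see how to avoid this. We mention two further questions.

- Does $\chi_{on}(\mathcal R,n)/\sqrt n$ converge for halfplanes, and if so, is the limit larger than $\sqrt2$?

- What is the right dependence on $k$ in Theorem~\ref{degenerate}?

\end{document}
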